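# A Short Proof that the Marked Length Spectrum Determines the Laplace Spectrum on Strictly Nonsingular Three-Step Nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gornet proved that two compact quotients of a strictly nonsingular three-step nilpotent Lie group, by subgroups with the same center, are isospectral on functions if they have the same marked length spectrum. We give a short proof of this theorem. A conservation law shows that the longest closed geodesic in a noncentral free homotopy class has length equal to a Euclidean distance in the Lie algebra. Linear algebra then matches the two heat traces term by term. The proof uses no representation theory, does not solve the geodesic equations, and assumes no earlier theorem on length spectra or isospectrality.

*Keywords:* marked length spectrum, Laplace spectrum, closed geodesics, heat kernel, nilpotent Lie groups.

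## Section 1: Introduction

Two closed Riemannian manifolds are *isospectral on functions* if their Laplacians have the same eigenvalues with the same multiplicities. They have the same *marked length spectrum* if some isomorphism of their fundamental groups preserves the set of lengths of closed geodesics in each free homotopy class.

For two-step nilmanifolds, Eberlein [E] showed that such an isomorphism is the composite of an isometric isomorphism and an automorphism that sends each element of the fundamental group to a conjugate in the ambient Lie group. By work of Gordon and Wilson [GW1] and Gordon [G], the manifolds are then isospectral on functions and on forms. In three steps the conclusion about one-forms fails, both for pairs [Gt1] and for continuous families [Gt3]. For functions, Gornet proved the following [Gt1, Theorem 3.2.2], and conjectured that the same implication holds for all nilmanifolds.

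**Main Theorem (Gornet).** *Two quotients of a simply connected, strictly nonsingular, three-step nilpotent Lie group with a left invariant metric, by cocompact discrete subgroups that meet the center in the same lattice, are isospectral on functions whenever they have the same marked length spectrum.*

The purpose of this paper is to simplify the proof. The argument of [Gt1] has four ingredients. Table I lists them, together with what takes their place here.

**Table I: The Two Proofs**

| Ingredient in [Gt1] | Replacement |
|---|---|
| An orthogonality theorem for closed geodesics, and projection and lifting of geodesics to and from a two-step quotient | One identity, derived on the group itself (3.1.2) |
| Eberlein's theorem, with his analysis of two-step geodesics | The same identity, and three substitutions in one equation (3.2.3) |
| The isospectrality theorem of [GW1], [G] | Translation invariance of Lebesgue measure |
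| The isospectrality theorem of [Gt2], which rests on Kirillov theory and the Moore–Wolf multiplicity formula [MW] | Integration of the heat kernel over the center (3.1.3) |

None of the results in the left column is assumed. Beyond elementary Riemannian geometry and Lie theory, we use only the standard facts listed in Section 2.2.

Several of the ideas have earlier sources. The two-step formula for the longest length, its use in factoring a marking, and the factorization itself are Eberlein's [E]. The statements of 3.1.2 and 3.2.3 can be deduced from his work and Gornet's, so our contribution there is the proofs. The orthogonality relation that opens the proof of 3.1.2 is due to Eberlein in two steps and to Gornet in three. According to [Gt1], Schueth proved it in every step. We have not seen her argument, and it may be the one used here. Treating the center and the quotient separately follows [GW2] and [Gt2]. Comparing heat traces one conjugacy class at a time is Selberg's method, as applied to isospectrality by Sunada [S] and by DeTurck and Gordon [DG].

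Section 2 fixes notation and Section 3 contains the proof. In §3.3 we add that the hypothesis on the center is redundant when the center is one-dimensional. We do not address Gornet's conjecture.

## Section 2: Background and Notation

### Section 2.1: Definitions

Throughout, $G$ is a simply connected three-step nilpotent Lie group with left invariant metric $g$. Its Lie algebra $\mathfrak g$ has inner product $\langle\ ,\ \rangle$, center $\mathfrak z$, and derived algebra $\mathfrak g^{(1)}=[\mathfrak g,\mathfrak g]$. Thus $[\mathfrak g,\mathfrak g^{(1)}]\subset\mathfrak z$.

We identify $G$ with $\mathfrak g$ by the exponential map and write the group product with a dot. Under this identification:

- automorphisms are linear, and conjugation by $X$ is $e^{\operatorname{ad}X}$;
- the $n$th power of $X$ is $nX$, and $X\cdot Z=X+Z$ for $Z\in\mathfrak z$;
- Riemannian volume is Lebesgue measure, and is left and right invariant.

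We write $[X]_G$ for the conjugacy class of $X$ in $G$. The symbol $\operatorname{dist}$ always means Euclidean distance.

**2.1.1 Definition.** The group $G$ is *strictly nonsingular* if $\mathfrak z\subset[X,\mathfrak g]$ for each noncentral $X$. An equivalent condition is that $X+\mathfrak z\subset[X]_G$ for each noncentral $X$ (see [Gt1, 3.1.3]).

We assume this property from now on.

**2.1.2 Notation.** Let $\Gamma$ be a cocompact discrete subgroup of $G$, and let $\gamma\in\Gamma$. Lift a closed geodesic of $\Gamma\backslash G$ to $G$, and translate its initial point to the identity. This shows that the free homotopy class of $\gamma$ contains a closed geodesic of length $\lambda$ exactly when there are $X\in[\gamma]_G$ and a geodesic $\sigma$ of speed $\lambda$ in $G$ with
$$\sigma(0)=0,\qquad \sigma(s+1)=X\cdot\sigma(s)\quad\text{for all } s. \tag{1}$$
An isomorphism $\Phi:\Gamma_1\to\Gamma_2$ is a *marking* if, for every $\gamma\in\Gamma_1$, the same lengths occur in the classes of $\gamma$ and $\Phi\gamma$.

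A bar denotes passage to the two-step quotient $\bar G=\bar{\mathfrak g}=\mathfrak g/\mathfrak z$. It carries the inner product of $\mathfrak z^\perp$ and the corresponding left invariant metric.

### Section 2.2: Nilmanifolds

We need the following standard facts.

**2.2.1 Lattices** ([Ra, Chapter II], [CG, Chapter 5]). Any isomorphism between cocompact discrete subgroups of $G$ extends to an automorphism of $G$. If $\Gamma$ is such a subgroup, then $\Gamma\cap\mathfrak z$ is a lattice of full rank in $\mathfrak z$. Moreover, $\{\gamma/n:\gamma\in\Gamma,\ n=1,2,\dots\}$ is a Lie algebra over $\mathbf Q$ and is dense in $\mathfrak g$.

**2.2.2 Heat kernels** ([Dz], [Do]). The Laplacian of $G$ is $\Delta=-\sum E_i^2$, where $\{E_i\}$ is any orthonormal basis of $\mathfrak g$. Its heat kernel has the form $p_t(x^{-1}\cdot y)$, where $p_t$ is smooth and positive, $p_s*p_t=p_{s+t}$, and $p_t$ is invariant under isometric automorphisms. For bounded continuous $f$, the function $\int_G f(x\cdot y)p_t(y)\,dy$ is the unique bounded solution of the heat equation with initial value $f$. The same statements hold for $\bar G$ and its heat kernel $\bar p_t$.

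The heat kernel of $\Gamma\backslash G$ is obtained by summing over $\Gamma$. Hence the eigenvalues $\mu_j$ of $\Gamma\backslash G$ satisfy
$$\theta_\Gamma(t):=\sum_j e^{-t\mu_j}=\int_{\Gamma\backslash G}\ \sum_{\gamma\in\Gamma}p_t(x^{-1}\cdot\gamma\cdot x)\,dx. \tag{2}$$
The function $\theta_\Gamma$ determines the $\mu_j$ with their multiplicities.

**2.2.3 Invariant measures** ([F, §2.6]). On a homogeneous space of $G$, any two nonzero invariant Radon measures are proportional.

## Section 3: From the Marked Length Spectrum to the Laplace Spectrum

### §3.1 Preliminaries

**3.1.1 Lemma.** *For noncentral $X$, the class $[X]_G$ is the affine subspace $X+[X,\mathfrak g]$.*

*Proof.* We have $e^{\operatorname{ad}Y}X\equiv X+[Y,X]$ modulo $\mathfrak z$. So the two sets have the same image in $\bar{\mathfrak g}$. By 2.1.1, both are unions of cosets of $\mathfrak z$. ∎

**3.1.2 Theorem.** *Let $\gamma\in\Gamma$ be noncentral. The free homotopy class of $\gamma$ contains a longest closed geodesic, and its length is*
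$$\operatorname{dist}(0,[\gamma]_G)=\operatorname{dist}(\bar\gamma,[\bar\gamma,\bar{\mathfrak g}]).$$

*Proof.* The two distances agree by 3.1.1, since $\mathfrak z\subset[\gamma,\mathfrak g]$. Fix any $X\in[\gamma]_G$, and put $\mathfrak h=[X,\mathfrak g]$. The point of $[\gamma]_G=X+\mathfrak h$ nearest the origin is the component $X_0$ of $X$ orthogonal to $\mathfrak h$. Since $[\mathfrak g^{(1)},\mathfrak g]\subset\mathfrak z\subset\mathfrak h$, we have
$$[Y,\mathfrak g]\subset\mathfrak h\quad\text{for all } Y\in X+\mathfrak g^{(1)}. \tag{3}$$

In particular, $\langle\nabla_{X_0}X_0,Y\rangle=\langle X_0,[Y,X_0]\rangle=0$ for all $Y$. Thus $s\mapsto sX_0$ is a geodesic. It satisfies (1) with $X_0$ in place of $X$, so the length $|X_0|$ occurs.

Now let $\sigma$ be any geodesic of speed $\lambda$ satisfying (1). Let $u(s)\in\mathfrak g$ be its velocity, left translated to the identity, and set
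$$A=u(0)=u(1),\qquad M=\int_0^1u(s)\,ds.$$
Right invariant vector fields are Killing fields, so their inner products with the velocity of $\sigma$ are constant. That is, $\langle u(s),e^{-\operatorname{ad}\sigma(s)}Y\rangle$ is independent of $s$, or equivalently
$$\langle u(s),Y\rangle=\langle A,e^{\operatorname{ad}\sigma(s)}Y\rangle\quad\text{for all } Y\in\mathfrak g.$$
At $s=1$, this says that $A$ is orthogonal to the image of $e^{\operatorname{ad}X}-1=\operatorname{ad}X\circ(1+\frac12\operatorname{ad}X)$. The second factor is invertible, so $A\perp\mathfrak h$. In particular $A\perp\mathfrak z$, and the conservation law becomes
$$\langle u,Y\rangle=\langle A,\,Y+[\sigma,Y]\rangle. \tag{4}$$

We apply (4) twice. The Campbell–Baker–Hausdorff formula gives $u\equiv\dot\sigma-\frac12[\sigma,\dot\sigma]$ modulo $\mathfrak z$, where $\dot\sigma$ is the ordinary derivative in the vector space $\mathfrak g$. Hence $u+[\sigma,u]\equiv2\dot\sigma-u$ modulo $\mathfrak z$. Taking $Y=u(s)$ in (4) gives $\lambda^2=\langle A,2\dot\sigma-u\rangle$. Integrating over $[0,1]$, we get
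$$\lambda^2=\langle A,2X-M\rangle=\langle A,2X_0-M\rangle.$$

Next take $Y=2X_0-M$. Since $u\equiv\dot\sigma$ modulo $\mathfrak g^{(1)}$, the vector $M$ lies in $X+\mathfrak g^{(1)}$, and therefore so does $Y$. By (3) and (4), $\langle u(s),Y\rangle=\langle A,Y\rangle=\lambda^2$ for all $s$. Integrating again, we obtain
$$\lambda^2=\langle M,2X_0-M\rangle=|X_0|^2-|X_0-M|^2.$$
Thus $\lambda\le|X_0|$. ∎

**3.1.3 Lemma.** *For all $X\in\mathfrak g$ and $t>0$, we have $\int_{\mathfrak z}p_t(X+Z)\,dZ=\bar p_t(\bar X)$.*

*Proof.* Call the integral $P_t(\bar X)$. Writing $\Delta$ in an orthonormal basis that contains a basis of $\mathfrak z$, we see that solutions of the heat equation on $\bar G$ lift to solutions on $G$. By the uniqueness in 2.2.2, $\int fP_t=\int f\bar p_t$ for every bounded continuous $f$ on $\bar G$. So $P_t=\bar p_t$ almost everywhere. Integrating $p_t=p_{t/2}*p_{t/2}$ over a coset of $\mathfrak z$ now gives, at every point,
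$$P_t=P_{t/2}*P_{t/2}=\bar p_{t/2}*\bar p_{t/2}=\bar p_t.\qquad∎$$

### §3.2 Main Theorem

**3.2.1 Main Theorem.** *Let $g$ be a left invariant metric on a simply connected, strictly nonsingular, three-step nilpotent Lie group $G$. Suppose that the cocompact discrete subgroups $\Gamma_1$ and $\Gamma_2$ have the same intersection with the center of $G$, and that there is a marking $\Phi:\Gamma_1\to\Gamma_2$. Then the Laplacians on functions of $(\Gamma_1\backslash G,g)$ and $(\Gamma_2\backslash G,g)$ have the same spectrum.*

**3.2.2 Notation.** Extend $\Phi$ to an automorphism of $G$, and let $\bar\Phi$ be the induced automorphism of $\bar{\mathfrak g}$. Split $\bar{\mathfrak g}=\mathfrak v\oplus\mathfrak w$ orthogonally, where $\mathfrak w=[\bar{\mathfrak g},\bar{\mathfrak g}]$. Since $\bar\Phi$ preserves $\mathfrak w$, it is block triangular. Write
$$\bar\Phi=\Psi+B,$$
where $\Psi$ preserves both summands, $B\mathfrak v\subset\mathfrak w$, and $B\mathfrak w=0$. Then $\det\Psi=\det\bar\Phi$. As $\mathfrak w$ is central in $\bar{\mathfrak g}$,
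$$\Psi[U,U']=\bar\Phi[U,U']=[\bar\Phi U,\bar\Phi U']=[\Psi U,\Psi U'].$$
So $\Psi$ is an automorphism of $\bar{\mathfrak g}$.

The proof uses the next two statements. Neither requires the hypothesis on the center.

**3.2.3 Proposition.** *The automorphism $\Psi$ is an isometry. For each $\gamma\in\Gamma_1$ there is $T\in[\bar\gamma,\bar{\mathfrak g}]$ such that*
$$\bar\Phi U=\Psi(U+T)\quad\text{for all } U\in\bar\gamma+[\bar\gamma,\bar{\mathfrak g}].$$

**3.2.4 Lemma.** *For each noncentral conjugacy class $C$ of $G$ that meets $\Gamma_1$, there is a constant $m_C$ such that, for all Borel functions $f\ge0$,*
$$\int_{\Gamma_1\backslash G}\ \sum_{\gamma\in\Gamma_1\cap C}f(x^{-1}\cdot\gamma\cdot x)\,dx=m_C\int_Cf.$$
*The last integral is taken with respect to Lebesgue measure on the affine space $C$.*

We first deduce the theorem from them.

*Proof of Main Theorem 3.2.1.* The map $\Phi$ permutes the lattice $\Gamma_1\cap\mathfrak z=\Gamma_2\cap\mathfrak z$, so it preserves Lebesgue measure on $\mathfrak z$. By 3.2.3, $|\det\bar\Phi|=1$, so $\Phi$ also preserves Lebesgue measure on $G$. Changing variables by $\Phi$ in (2), we get
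$$\theta_{\Gamma_2}(t)=\int_{\Gamma_1\backslash G}\ \sum_{\gamma\in\Gamma_1}(p_t\circ\Phi)(x^{-1}\cdot\gamma\cdot x)\,dx.$$
This is the formula for $\theta_{\Gamma_1}(t)$ with $p_t\circ\Phi$ in place of $p_t$. All terms are positive, so we may group them as we please.

The central elements contribute equally to the two traces, since conjugation fixes them and $\Phi$ permutes them.

Group the remaining elements by their conjugacy classes in $G$. Let $C=[\gamma]_G$ with $\gamma\in\Gamma_1$ noncentral. By 3.2.4, it suffices to show that $\int_Cp_t\circ\Phi=\int_Cp_t$. By 3.1.1, $C$ is the full preimage of $\bar C=\bar\gamma+[\bar\gamma,\bar{\mathfrak g}]$. Integrate first along $\mathfrak z$, where $\Phi$ preserves measure, and apply 3.1.3. Then use 3.2.3 and $\bar p_t\circ\Psi=\bar p_t$. This gives
$$\int_Cp_t\circ\Phi=\int_{\bar C}\bar p_t(\bar\Phi U)\,dU=\int_{\bar C}\bar p_t(U+T)\,dU=\int_{\bar C}\bar p_t(U)\,dU=\int_Cp_t.$$
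(If $\bar C$ is a single point, integration over it means evaluation.) Hence $\theta_{\Gamma_1}=\theta_{\Gamma_2}$, and the spectra agree. ∎

We now supply the two proofs that were postponed.

*Proof of Proposition 3.2.3.* For $U\in\bar{\mathfrak g}$, put $q(U)=\operatorname{dist}(U,[U,\bar{\mathfrak g}])^2$. A marking preserves longest lengths, so 3.1.2 gives $q(\bar\gamma)=q(\bar\Phi\bar\gamma)$ for noncentral $\gamma\in\Gamma_1$. For central $\gamma$, both sides vanish. Since $q(U/n)=q(U)/n^2$, we have $q=q\circ\bar\Phi$ on the set
$$Q=\{\bar\gamma/n:\gamma\in\Gamma_1,\ n=1,2,\dots\}.$$
By 2.2.1, $Q$ is a dense Lie algebra over $\mathbf Q$. Its brackets span $\mathfrak w$, so $Q\cap\mathfrak w$ is dense in $\mathfrak w$.

Let $V$ be the $\mathfrak v$-component of an element of $Q$. For $W\in\mathfrak w$, the equation $q(V+W)=q(\bar\Phi(V+W))$ reads
$$|V|^2+\operatorname{dist}\big(W,[V,\bar{\mathfrak g}]\big)^2=|\Psi V|^2+\operatorname{dist}\big(BV+\Psi W,[\Psi V,\bar{\mathfrak g}]\big)^2. \tag{5}$$
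For fixed $V$, this holds for a dense set of $W$, and both sides are continuous in $W$. So it holds for all $W\in\mathfrak w$. We draw three conclusions.

(i) Taking $V=0$ gives $|W|=|\Psi W|$.

(ii) Minimizing both sides over $W$ gives $|V|=|\Psi V|$.

(iii) Taking $W=0$ and using (ii) gives $BV\in[\Psi V,\bar{\mathfrak g}]=\Psi[V,\bar{\mathfrak g}]$.

The vectors $V$ considered are dense in $\mathfrak v$, so (i) and (ii) show that $\Psi$ is an isometry.

Given $\gamma\in\Gamma_1$, let $V$ be the $\mathfrak v$-component of $\bar\gamma$. By (iii), $BV=\Psi T$ for some $T\in[V,\bar{\mathfrak g}]=[\bar\gamma,\bar{\mathfrak g}]$. Every $U\in\bar\gamma+[\bar\gamma,\bar{\mathfrak g}]$ has the same $\mathfrak v$-component $V$. Therefore $\bar\Phi U=\Psi U+BV=\Psi(U+T)$. ∎

*Proof of Lemma 3.2.4.* The left side is the integral of $f$ against a Borel measure on $C$. This measure is finite on compact sets, because $\Gamma_1$ is discrete and $x$ may be confined to a compact subset of $G$. It is invariant under conjugation, because $dx$ is right invariant. Lebesgue measure on $C$ is also invariant, because conjugations are unipotent linear maps preserving $C$. Since $G$ acts transitively on $C$, the two measures are proportional by 2.2.3. ∎

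**Remark.** The only property of the marking used above is that it preserves the longest length in each noncentral free homotopy class.

### §3.3 The Case of a One-Dimensional Center

**3.3.1 Corollary.** *If $\dim\mathfrak z=1$, then Theorem 3.2.1 holds without the hypothesis on the center.*

*Proof.* The automorphism $\Phi$ acts on $\mathfrak z$ by a scalar $c$. Since $G$ is three-step, the triple bracket $[X,[Y,Y']]$ induces a nonzero trilinear map $\tau$ from $\mathfrak g/\mathfrak g^{(1)}\cong\mathfrak v$ to $\mathfrak z$. It satisfies
$$\tau(\Psi V_1,\Psi V_2,\Psi V_3)=c\,\tau(V_1,V_2,V_3).$$
By 3.2.3, $\Psi$ is orthogonal on $\mathfrak v$. Maximizing the norm of each side over unit vectors gives $|c|=1$. Hence $\Gamma_2\cap\mathfrak z=\pm(\Gamma_1\cap\mathfrak z)=\Gamma_1\cap\mathfrak z$, and 3.2.1 applies. ∎
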